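\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\GL{{\mathrm{GL}}}
\newcommand\PSL{{\mathrm{PSL}}}
\newcommand\OO{{\mathcal O}}
\newcommand\XX{{\mathcal X}}
\newcommand\KK{{\mathcal K}}
\newcommand\HH{{\mathcal H}}
\newcommand\ns{\mathrm{ns}}
\newcommand\h{\mathrm{h}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[A lower bound for the height on $X_{\ns}^{+}(p)$]{A superlinear lower bound for the height of rational points on $X_{\ns}^{+}(p)$}
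\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11G18, 11G50; Secondary 11F80, 14G40}
\keywords{Modular curves, non-split Cartan, $j$-invariant, Serre's open image theorem}

\begin{abstract}
We show that a non-CM rational point of $X_{\ns}^{+}(p)$ has height $\gg p^{6/5}$, unless its $j$-invariant satisfies Weber's two relations for singular moduli. Consequently, if the $j$-invariant of a non-CM elliptic curve over $\Q$ is not a cube, then its exceptional primes in Serre's open image theorem are $O(\h(j)^{5/6})$. Isogeny estimates give a bound linear in the height. The proof combines a relation between Hecke correspondences with the zero-free half-plane $\mathrm{Re}\,s>7/8$; it does not assume GRH.
\end{abstract}

\maketitle

\section{Introduction}

For a prime $p\ge 7$, let $X_{\ns}^{+}(p)$ be the modular curve over $\Q$ attached to the normalizer of a non-split Cartan subgroup of $\GL_2(\F_p)$. After the work of Serre \cite{Se72,Se81}, Mazur \cite{Ma78} and Bilu, Parent and Rebolledo \cite{BP11,BPR13}, what remains of Serre's uniformity problem over $\Q$ is to show that all rational points of this curve are CM points when $p$ is large.

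The split Cartan case was solved by playing an upper bound for the height $\h(j(P))$ of a non-CM point $P$ against a lower bound. On $X_{\ns}^{+}(p)$, Bajolet and Sha \cite{BS} obtained explicit upper bounds for integral points. In the other direction, the isogeny estimates of transcendence theory give
\begin{equation}\label{linear}
\max\{1,\h(j(P))\}\gg p .
\end{equation}
In this paper we raise the exponent in \eqref{linear}, except for points that share two classical properties of CM points.

Let $P$ be a non-CM rational point of $X_{\ns}^{+}(p)$. The two points above $P$ on the double cover $X_{\ns}(p)$ are defined over an imaginary quadratic field $K$, of discriminant $d_K$. We say that $P$ satisfies \emph{Weber's relations} if
\begin{equation}\label{weber}
j(P)\in\Q^{\times 3}\qquad\text{and}\qquad d_K\,(j(P)-1728)\in\pm\Q^{\times 2}.
\end{equation}
For the rational singular moduli of discriminant prime to $6$, with $K$ the CM field, these relations are due to Weber. They are the starting point of the modular solutions of the class number one problem, see \cite[Appendix]{Se97}. Our main result is the following.

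\begin{theorem}\label{main1}
There is an effective absolute constant $c>0$ such that every non-CM rational point $P$ of $X_{\ns}^{+}(p)$ satisfies either Weber's relations or
$$
\max\{1,\h(j(P))\}\ge c\,p^{6/5}.
$$
\end{theorem}

This gives a bound in Serre's open image theorem that is sublinear in the height.

\begin{theorem}\label{main2}
There is an effective absolute constant $C$ with the following property. Let $E$ be a non-CM elliptic curve over $\Q$ such that $j(E)$ is not a cube, or such that the denominator of $j(E)$ is not a square. Then the mod $p$ Galois representation of $E$ is surjective for every prime
$$
p>C\max\{1,\h(j(E))\}^{5/6}.
$$
\end{theorem}

The hypothesis holds, for instance, whenever the mod $3$ representation of $E$ is surjective. Both theorems rely on the zero-free half-plane proved in the recent preprint \cite{OAI}, which we quote as Theorem \ref{qrh}. Any other zero-free half-plane would also give a power saving, see Section \ref{final}.

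We deduce Theorem \ref{main1} from two inequalities which hold for all non-CM points and do not depend on \cite{OAI}. The first says that few small primes split in $K$ when the height is small.

\begin{theorem}\label{split}
Let $P$ be a non-CM rational point of $X_{\ns}^{+}(p)$. For $p\le x\le p^2$ we have
$$
\sum_{\substack{x/2<\ell\le x\\ \ell\ \mathrm{split\ in}\ K}}\log \ell\ \ll\ \bigl(\h(j(P))+\log p\bigr)\left(1+\frac{x^{3/2}}{p^{2}}\right).
$$
\end{theorem}

The second says that Weber's relations can fail at few primes only.

\begin{theorem}\label{defect}
Let $P$ be a non-CM rational point of $X_{\ns}^{+}(p)$. Let $S$ be the set of primes $\ell$ such that $3\nmid v_\ell(j(P))$ or $2\nmid v_\ell\bigl(d_K(j(P)-1728)\bigr)$. Then
$$
\sum_{\ell\in S}\log\ell\ \ll\ \frac{\h(j(P))}{p}+\log p .
$$
\end{theorem}

To use Theorem \ref{split} one has to produce many split primes below $p^2$, and $d_K$ may be far too large for Theorem \ref{qrh} to do this directly. We therefore avoid the character of $K$. A failure of \eqref{weber} defines another character, cubic or quadratic, whose conductor is small by Theorem \ref{defect}. Its values force primes to split in $K$, because a small inert prime is supersingular and $j(P)$ satisfies Weber's relations modulo such a prime.

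Our results do not settle Serre's problem, and they do not determine the integral points of $X_{\ns}^{+}(p)$. In particular, we do not improve \eqref{linear} for points which satisfy Weber's relations. When $p\equiv1\pmod{12}$, an integral point satisfies them automatically away from the primes dividing $6p$.

A bound polynomial in the height for the exceptional primes was first proved by Masser and W\"ustholz \cite{MW93}. The linear bound \eqref{linear} is due to Le Fourn \cite[Theorem 5.2]{LF16}, building on Gaudron and R\'emond \cite{GR14}. It was refined by Furio \cite{Fu24} and underlies the adelic bounds of \cite{Fu24,BFL}. Under GRH, Serre \cite{Se81} and Mayle and Wang \cite{MaW} bounded $p$ essentially by the logarithm of the conductor, which is again $O(\h(j))$ for a suitable twist. The use of small inert primes goes back to Serre's argument.

Our Proposition \ref{mumford} is a form of Mumford's inequality \cite{Mu65}, which Parent \cite{Pa18} applied to modular curves. The description of intersections with Hecke translates by endomorphisms of the reduction is that of Gross and Zagier \cite{GZ}, and heat kernels were used to bound Green functions by Jorgenson and Kramer \cite{JK06}. Cubes in $j$-invariants also appear in the work of Furio and Lombardo \cite{FL23} on proper subgroups of the normalizer.

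\section{Notations and conventions}

All implied constants are absolute and effective. The theorems above are trivial for bounded $p$, so we assume that $p$ exceeds a suitable absolute constant. The letter $\ell$ denotes a prime, $\sigma(n)$ is the sum of the divisors of $n$, and $\h$ is the absolute logarithmic Weil height. We normalize $dd^c$ by $dd^c\log|z|=\delta_0$ on $\C$.

Fix a non-square $\Xi\in\F_p$ and put $X=X_{\ns}(p)$. This is a geometrically connected curve over $\Q$. Its non-cuspidal geometric points are the isomorphism classes of pairs $(E,\iota)$, where $E$ is an elliptic curve and $\iota\in\End(E[p])$ satisfies $\iota^2=\Xi$; see \cite{KP16}. The centralizer of $\iota$ is the field $\F_p[\iota]$, and an endomorphism which anticommutes with $\iota$ has trace zero. The map $j\colon X\to\PP^1$ has degree
$$
\mu=p(p-1).
$$
The quotient of $X$ by the involution $w(E,\iota)=(E,-\iota)$ is $X_{\ns}^{+}(p)$. We write $J$ for the Jacobian of $X$, and $\xi=\mu^{-1}j^*(\infty)$ for the cuspidal divisor, normalized to have degree one.

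We fix a non-CM rational point of $X_{\ns}^{+}(p)$, with $j$-invariant $j_0$, and put
$$
H=\h(j_0)+\log p,\qquad \lambda=\frac{\h(j_0)}{p}+\log p .
$$
Let $E$ be the curve $y^2=x^3-3j_0(j_0-1728)x+2j_0(j_0-1728)^2$. It has invariant $j_0$ and discriminant
\begin{equation}\label{disc}
\Delta=2^{12}3^{6}j_0^{2}(j_0-1728)^{3}.
\end{equation}
From now on $P=(E,\iota)$ denotes a point of $X$ above the given one. Each element of $\mathrm{Gal}(\bar\Q/\Q)$ commutes or anticommutes with $\iota$, so the Galois image on $E[p]$ has order dividing $2(p^2-1)$. The sign is the character of $K$. It is $-1$ on complex conjugation, which has eigenvalues $1$ and $-1$ and so is not in $\F_p[\iota]$. Thus $P\in X(K)$ and $wP\ne P$. We work over the field
$$
L=K(\zeta_{12}),\qquad [L:\Q]\le 8 .
$$

We call $\ell$ \emph{good} if $\ell\nmid 6p$ and $v_\ell(j_0)=v_\ell(j_0-1728)=0$. Then $E$ has good reduction at $\ell$, and $a_\ell$ denotes the trace of Frobenius. Clearly
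\begin{equation}\label{bad}
\sum_{\ell\ \text{not good}}\log\ell\ll H .
\end{equation}

\section{Preparations}

\subsection{The field $K$}
We begin with some standard local facts.

\begin{lemma}\label{local}
\textup{(i)} The prime $p$ is unramified in $K$, and $v_p(j_0)\ge0$.

\textup{(ii)} If $v_\ell(j_0)<0$, then $p\mid v_\ell(j_0)$ and $\ell$ is unramified in $K$.

\textup{(iii)} A good prime $\ell$ is unramified in $K$. If it is inert and $\ell<p^2/4$, then $a_\ell=0$.
\end{lemma}

\begin{proof}
(i) For $p>7$ the curve $E$ has potentially supersingular reduction at $p$ and no canonical subgroup, see \cite[Section 2.2]{BFL}. So, over an extension of $\Q_p$ of degree at most $6$, the non-zero points of $E[p]$ lie in the formal group and have valuation $v(p)/(p^2-1)$. The image of inertia therefore has order at least $(p^2-1)/6$. It is cyclic, since its order is prime to $p$. An element of trace zero has order at most $2(p-1)$, so a generator commutes with $\iota$.

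(ii) Here $\ell\ne p$. By the theory of the Tate curve, inertia acts on $E[p]$ by unipotent matrices up to sign, and its image contains an element of order $p$ unless $p\mid v_\ell(j_0)$. There is no such element, so $p\mid v_\ell(j_0)$ and inertia acts through $\pm1$.

(iii) The module $E[p]$ is unramified at $\ell$. If $\ell$ is inert then $p\mid a_\ell$, while $|a_\ell|\le2\sqrt\ell<p$.
\end{proof}

\subsection{An integral model of $X$}
Let $\XX$ be the normalization of the $j$-line $\PP^1_{\OO_L}$ in the function field $L(X)$. Over $\OO_L[1/p]$ it is smooth with geometrically connected fibres, and it is the compactified coarse moduli scheme of pairs $(E,\iota)$; see \cite[Chapters IV and VI]{DR}. By Lemma \ref{local}, $p$ is unramified in $L$. Hence, near the fibres above $p$, the scheme $\XX$ is the quotient of a regular scheme by a finite group, namely of the Katz--Mazur model \cite{KM} of $X(4p)$ extended to $\OO_L$. It follows that every Weil divisor on $\XX$ has a multiple which is Cartier.

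Consider the derivation $\partial=p\,j(j-1728)\,d/dj$ of $L(X)$.

\begin{lemma}\label{model}
\textup{(i)} All fibres of $\XX\to\Spec\OO_L$ are irreducible.

\textup{(ii)} The derivation $\partial$ preserves the local rings of $\XX$ above $\Spec\OO_L[j]$, and $j^{-1}\partial$ preserves those above $\Spec\OO_L[1/j]$.
\end{lemma}

\begin{proof}
(i) Only primes $\mathfrak p\mid p$ need a proof. Let $\KK$ be the fraction field of the $p$-adic completion of $\OO_{L,\mathfrak p}((q))$. It is a complete discretely valued field with uniformizer $p$. The $q$-expansion embeds $L(j)$ in $\KK$ and induces the Gauss valuation.

The $p$-torsion of the Tate curve generates $\KK'=\KK(\zeta_p,q^{1/p})$, of degree $\mu$ over $\KK$. Every element of the Galois group has the eigenvalue $1$, so only the identity can lie in a field $\F_p[\iota]$. Thus the Galois group acts freely, hence transitively, on the $\mu$ possible structures $\iota$. So $L(X)\otimes_{L(j)}\KK\cong\KK'$ is a field, and the Gauss valuation has a single extension to $L(X)$.

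(ii) Since $\XX$ is normal, it is enough to consider points of codimension one. On the generic fibre $j$ is \'etale outside $0,1728,\infty$. The derivation $(j-a)\,d/dj$ is regular above $a$, and $j\,d/dj$ is regular at the cusps. This deals with horizontal points.

At the generic point of a closed fibre $j$ is a unit, and the map $j$ is \'etale there if the characteristic is not $p$. In characteristic $p$ we use the identity
$$
\partial=-\frac{E_4(q)E_6(q)}{\Delta(q)}\cdot p\,q\frac{d}{dq}.
$$
The first factor lies in $\Z((q))$. The second preserves the valuation ring of $\KK'$, which is the completion of $\OO_{L,\mathfrak p}[\zeta_p]((q^{1/p}))$.
\end{proof}

\subsection{A Green function on $X$}
Fix once and for all a smooth probability measure $\nu$ on $\PP^1(\C)$ supported in the annulus $A=\{1\le|z|\le2\}$. Put
$$
u(z)=\int\log|z-z'|\,d\nu(z')=\log^+|z|+O(1),\qquad c_0=\int u\,d\nu .
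$$
The Green function of $\nu$ is
$$
g_1(z,z')=-\log|z-z'|+u(z)+u(z')-c_0 .
$$
Let $g$ be the Green function of $\nu_X=\mu^{-1}j^*\nu$ on $X(\C)$. It is symmetric, and is determined by $dd^cg(\cdot,R')=\nu_X-\delta_{R'}$ and $\int g(\cdot,R')\,d\nu_X=0$. We extend it to divisors by linearity. Then
\begin{equation}\label{trace}
g(j^*z,R)=g_1(z,j(R)),
\end{equation}
because the two sides, as functions of $R$, have the same $dd^c$ and mean zero.

\begin{lemma}\label{green}
We have $g(R,R')\ge -O(\mu^{-1}\log p)$ for all $R\ne R'$ in $X(\C)$.
\end{lemma}

\begin{proof}
The function $g(\cdot,R')$ is superharmonic outside $j^{-1}(A)$. By the minimum principle, applied to each variable in turn, we may assume that $j(R)$ and $j(R')$ lie in $A$.

Write the open modular curve as $\Gamma\backslash\HH$, where $\HH$ is the upper half-plane and $\Gamma$ is a congruence subgroup of index $\mu$ in $\PSL_2(\Z)$. Its area is $V=\pi\mu/3$. Let $k_t>0$ be its hyperbolic heat kernel. By Selberg's theorem \cite{Sel}, the spectrum of the Laplacian on the orthogonal complement of the constants lies in $[3/16,\infty)$. So for $t\ge1$ we have
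$$
|k_t(R,R')-V^{-1}|\le e^{-3(t-1)/16}\sqrt{k_1(R,R)\,k_1(R',R')}\ll e^{-3t/16}.
$$
In the last step we bounded $k_1$ by the heat kernel of $\PSL_2(\Z)\backslash\HH$ on the compact set $A$. Put
$$
G(R,R')=2\pi\int_0^\infty\bigl(k_t(R,R')-V^{-1}\bigr)\,dt .
$$
Using $k_t>0$ for $t\le11\log p$, and the estimate above for larger $t$, we get $G(R,R')\ge-O(\mu^{-1}\log p)$.

Let $G_1$ be the analogue of $G$ for $\PSL_2(\Z)$, viewed on the $j$-line. We claim that
\begin{equation}\label{compare}
g(R,R')-\mu^{-1}g_1(j(R),j(R'))=G(R,R')-\mu^{-1}G_1(j(R),j(R')).
\end{equation}
Fix $R'$ and let $R$ vary on the open curve. Both sides are harmonic outside the fibre of $j$ through $R'$, and they have the same logarithmic singularities there. The left side is bounded near the cusps. The right side is square integrable for the hyperbolic measure, since the $L^2$ norm of $k_t(\cdot,R')-V^{-1}$ is integrable in $t$. Being harmonic, it is also bounded near the cusps. So the two sides differ by a constant. Both have sum zero over a general fibre of $j$, which proves \eqref{compare}.

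Finally, $g_1-G_1$ extends continuously to $A\times A$ and does not depend on $p$. Hence $g(R,R')=G(R,R')+O(\mu^{-1})$.
\end{proof}

\subsection{A relation between Hecke operators}
For $p\nmid n$ define
$$
T_n(E',\iota')=\sum_{N}(E'/N,\iota'_N),
$$
where $N$ runs over the $\sigma(n)$ subgroups of order $n$ of $E'$, and $\iota'_N$ is transported by the isomorphism $E'[p]\to(E'/N)[p]$. Put $T_n=0$ if $p\mid n$. These correspondences are symmetric, are defined over $\Q$ and commute with $w$. By the Manin--Drinfeld theorem, the map $D\mapsto D-(\deg D)\xi$ from divisors to $J\otimes\Q$ commutes with $T_n$ and $w$.

We use the theorem of Chen \cite{Ch98} and Edixhoven \cite{Ed96} in the form \cite[Theorem 1.11]{KP16}. It states that the Jacobians of $X$ and $X/w$ are isogenous to the new parts of the Jacobians of $X_0(p^2)$ and $X_0(p^2)/w_{p^2}$ respectively, and that the isogenies commute with $T_n$ for $p\nmid n$.

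\begin{lemma}\label{hecke}
If $x,y>0$ and $xy=p^2$, then in $\End_\Q(J)\otimes\R$ we have
$$
\sum_{n\ge1}e^{-2\pi n/x}\,T_n+\frac xy\sum_{n\ge1}e^{-2\pi n/y}\,wT_n=0 .
$$
\end{lemma}

\begin{proof}
This algebra acts faithfully on the holomorphic differentials of $X$. By the theorem just quoted and multiplicity one, they have a basis indexed by the newforms $f=\sum a_n(f)q^n$ of weight $2$ on $\Gamma_0(p^2)$. On the vector indexed by $f$, the operator $T_n$ acts by $a_n(f)$, and $w$ acts by the eigenvalue $\varepsilon$ of $w_{p^2}$ on $f$. This holds also for $p\mid n$, since then $a_n(f)=0$. The functional equation $f(-1/(p^2z))=\varepsilon p^2z^2f(z)$ at $z=i/y$ reads
$$
f(i/x)+\frac xy\,\varepsilon f(i/y)=0,
$$
which is the required identity on this vector.
\end{proof}

\section{Mumford's method on $X_{\ns}(p)$}

All coefficients in Lemma \ref{hecke} are positive. In this section we combine this with the positivity of intersection numbers.

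\subsection{The height pairing}
Let $D,D'$ be divisors on $X_L$ with disjoint supports, and let $\bar D,\bar D'$ be their closures in $\XX$. Put
\begin{align*}
I(D,D')&=\frac1{[L:\Q]}\sum_{\mathfrak l}(\bar D\cdot\bar D')_{\mathfrak l}\log N\mathfrak l,\\
[D,D']&=I(D,D')+\frac1{[L:\Q]}\sum_{\tau\colon L\to\C}g(D^\tau,D'^{\,\tau}),
\end{align*}
where $\mathfrak l$ runs over the primes of $L$. The local intersection numbers are rational, and they are integers for $\mathfrak l\nmid p$. If $D$ and $D'$ are effective they are non-negative. So in that case
\begin{equation}\label{meet}
I(D,D')\ge\frac18\sum_{\ell}\log\ell,
\end{equation}
the sum being over the primes $\ell\ne p$ above which $\bar D$ and $\bar D'$ meet.

By Lemma \ref{model}(i), the vertical part of a principal divisor of $\XX$ is a rational combination of whole fibres. The product formula then shows that $[D,D']=0$ when $D$ is principal and $D'$ has degree zero. Hence $-[\,\cdot\,,\cdot\,]$ induces a symmetric bilinear form on $J(L)\otimes\R$. It is the N\'eron--Tate pairing \cite{Fa84}, although we only use its bilinearity. For arbitrary divisors on $X_L$, we write $\langle D,D'\rangle$ for its value on the classes of $D-(\deg D)\xi$ and $D'-(\deg D')\xi$.

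Let $\h_\nu$ be the height obtained from $\h$ on replacing $\log^+|z|$ by $u(z)-c_0$ at the infinite places, so that $\h_\nu=\h+O(1)$. For a divisor $D$ prime to the cusps, let $\h_\nu(D)$ be the sum of $\h_\nu(j(R))$ over its geometric points $R$, with multiplicities.

\begin{lemma}\label{formula}
Let $D$ be a divisor of degree $d$ on $X_L$ whose support contains neither $P$ nor a cusp. Then
$$
\langle P,D\rangle=-[P,D]+\mu^{-1}\bigl(\h_\nu(D)+d\,\h_\nu(j_0)+d\,c_0\bigr).
$$
\end{lemma}

\begin{proof}
Choose $a\in\Q$ such that $\xi_a=\mu^{-1}j^*(a)$ is disjoint from $P$ and $D$. It is linearly equivalent to $\xi$. The projection formula, \eqref{trace} and the product formula give
$$
\mu[\xi,D]=\h_\nu(D),\qquad \mu[\xi,\xi_a]=\h_\nu(a),\qquad \mu[P,\xi_a]=\h_\nu(j_0)+\h_\nu(a)+c_0 .
$$
Now expand $\langle P,D\rangle=-[P-\xi,D-d\xi_a]$.
\end{proof}

\begin{proposition}\label{mumford}
Let $R\in X(L)$ be a non-cuspidal point with $\h(j(R))\ll H$. Let $D$ be a divisor on $X_L$ with $0\le D\le T_nR$, whose support does not contain $P$. Then
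$$
\langle P,D\rangle\le-I(P,D)+O(e_n),\qquad\text{where}\quad e_n=\frac{\sigma(n)(H+\log n)}{p^2}.
$$
\end{proposition}

\begin{proof}
An isogeny of degree $n$ changes the height of the $j$-invariant by $O(\log 2n)$, see \cite[Theorem 1.1]{Paz}. So $\h_\nu(D)\ll\sigma(n)(H+\log n)$. By Lemma \ref{green} we have $[P,D]\ge I(P,D)-O(\sigma(n)\mu^{-1}\log p)$. We conclude by Lemma \ref{formula}.
\end{proof}

Since $\sum_{n\le t}\sigma(n)\ll t^2$ and $H\ge\log p$, we have
\begin{equation}\label{errors}
\sum_{n\ge1}e^{-2\pi n/t}e_n\ll\frac{Ht^2}{p^2}\qquad(1\le t\le p^2).
\end{equation}

Proposition \ref{mumford} does not cover $D=P$. For this case we have the following bound, whose proof is postponed to Section \ref{specialcase}.

\begin{proposition}\label{self}
We have $\langle P,P\rangle\le O(H)$.
\end{proposition}

\subsection{Upper bound for the split primes}
We prove Theorem \ref{split}. Put $y=p^2/x$, so that $1\le y\le p$.

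Let $p\nmid n$. Since $E$ has no complex multiplication, $E/N\cong E$ only for $N=E[m]$, and such an $N$ gives the point $P$. Hence
$$
T_nP=\delta_nP+D_n,
$$
where $\delta_n$ is $1$ if $n$ is a square and $0$ otherwise, and $D_n$ is effective and contains neither $P$ nor $wP$. As $wP\ne P$, the divisor $wT_nP=T_nwP$ does not contain $P$. Propositions \ref{mumford} and \ref{self} give
$$
\langle P,T_nP\rangle\le-I(P,D_n)+O(\delta_nH+e_n),\qquad\langle P,wT_nP\rangle\le O(e_n).
$$
We apply Lemma \ref{hecke} to the class of $P-\xi$, pair the result with the same class, and use \eqref{errors}. This yields
\begin{equation}\label{upper}
\sum_{p\nmid n}e^{-2\pi n/x}I(P,D_n)\ll H\left(\sqrt x+\frac{x^2}{p^2}+\frac xy\cdot\frac{y^2}{p^2}\right)\ll H\left(\sqrt x+\frac{x^2}{p^2}\right).
\end{equation}

Now let $\ell\in(x/2,x]$ be a good prime which splits in $K$. Fix a place of $\bar\Q$ above $\ell$, and let $(\tilde E,\iota)$ be the reduction of $P$. Since $\ell$ splits, the Frobenius endomorphism $\phi$ of $\tilde E/\F_\ell$ commutes with $\iota$. For an integer $a$ with $1\le a\le\sqrt x$, the endomorphism $a+\phi$ has degree
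$$
n=a^2+a_\ell\,a+\ell,\qquad 1\le n\le4x .
$$
Since $\sqrt x\le\min\{\ell,p\}$, at most four values of $a$ make $n$ divisible by $\ell$ or $p$. If $n=m^2$ with $m>0$, then
$$
(2m-2a-a_\ell)(2m+2a+a_\ell)=4\ell-a_\ell^2>0,
$$
so by the divisor bound $n$ is a square for $O(x^{1/4})$ values of $a$. Each $n$ comes from at most two values of $a$. We thus obtain $\gg\sqrt x$ distinct non-square integers $n\le4x$ prime to $\ell p$.

For each of them, the kernel of $a+\phi$ is the reduction of a subgroup $N\subset E[n]$ of order $n$. As $a+\phi$ commutes with $\iota$, the point $(E/N,\iota_N)$ of $D_n$ reduces to $(\tilde E,\iota)$. So $\bar P$ and $\bar D_n$ meet above $\ell$. By \eqref{meet}, the left side of \eqref{upper} is
$$
\gg\sqrt x\sum_{\substack{x/2<\ell\le x\\ \ell\ \text{good and split}}}\log\ell .
$$
The remaining primes are covered by \eqref{bad}, and Theorem \ref{split} follows.

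\subsection{Intersection with two CM points}
Let $\OO$ be $\Z[\zeta_3]$ or $\Z[\zeta_4]$, and assume that $p$ is inert in $\OO$. Let $E_0/L$ be an elliptic curve with complex multiplication by $\OO$. The field $\OO/p\OO\subset\End(E_0[p])$ contains two square roots $\pm\iota_0$ of $\Xi$. Put
$$
Q=(E_0,\iota_0)\in X(L),\qquad Z_\OO=Q+wQ .
$$

\begin{proposition}\label{cm}
We have $I(P,Z_\OO)\ll H/p$.
\end{proposition}

\begin{proof}
Write $Z=Z_\OO$. Since $wZ=Z$, Lemma \ref{hecke} with $x=y=p$ gives
$$
\sum_{n\ge1}e^{-2\pi n/p}\langle P,T_nZ\rangle=0 .
$$
The divisor $T_nZ$ consists of CM points, so it does not contain $P$. By Proposition \ref{mumford}, applied to $Q$ and $wQ$, and by \eqref{errors}, we get
$$
\sum_{n\ge1}e^{-2\pi n/p}I(P,T_nZ)\ll H .
$$
Let $r(n)$ be the number of ideals of $\OO$ of norm $n$. For $p\nmid n$, each such ideal $(\alpha)$ gives a subgroup $E_0[\alpha]$ of order $n$. The corresponding point of $T_nQ$ is $Q$ itself, because $\alpha$ commutes with $\iota_0$. So $T_nZ\ge r(n)Z$, and $I(P,T_nZ)\ge r(n)I(P,Z)$. It remains to note that $\sum_{n<p}r(n)\gg p$.
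\end{proof}

\section{Computations}

\subsection{Upper bound for the conductors}
We prove Theorem \ref{defect}. The primes dividing $6p$ contribute $O(\log p)$. By Lemma \ref{local}(ii), the primes with $v_\ell(j_0)<0$ contribute at most $\h(j_0)/p$.

Let $\ell$ be any other prime of $S$, and fix a place of $\bar\Q$ above it. Then $E$ has potentially good reduction $\tilde E$. Inertia acts on $E[p]=\tilde E[p]$ through a cyclic subgroup $\Phi\subset\Aut(\tilde E)$ of order
$$
e=\frac{12}{\gcd(12,v_\ell(\Delta))}\in\{1,2,3,4,6\},
$$
see \cite[Section 2]{ST} and \cite[Section 5.6]{Se72}. By \eqref{disc} we have $v_\ell(\Delta)=2v_\ell(j_0)+3v_\ell(j_0-1728)$. Elements of $\Phi$ of odd order commute with $\iota$, and so does $-1$.

We claim that $\Phi$ contains an element $\zeta$ of order $3$ or $4$ which commutes with $\iota$. If $3\nmid v_\ell(j_0)$, then $3\mid e$ and the claim is clear. Otherwise $v_\ell(d_K(j_0-1728))$ is odd. If $e\ne4$, then $v_\ell(j_0-1728)$ is even and $\Phi$ commutes with $\iota$, so $\ell\nmid d_K$, a contradiction. Thus $e=4$. Then $v_\ell(j_0-1728)$ is odd, so $\ell\nmid d_K$, and a generator of $\Phi$ commutes with $\iota$. This proves the claim.

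The automorphism $\zeta$ acts on $\tilde E[p]$ with determinant $1$ and order $3$ or $4$, so it is not a scalar. Hence $\F_p[\zeta]=\F_p[\iota]$, and $p$ is inert in $\OO=\Z[\zeta]$. Since $\ell\ge5$, the curve $\tilde E$ is the reduction of the curve $E_0$ attached to $\OO$, and $\Aut(\tilde E)=\OO^\times$. Under this identification $\iota=\pm\iota_0$. So $\bar P$ meets $\bar Z_\OO$ above $\ell$.

By \eqref{meet} and Proposition \ref{cm}, these primes contribute $O(H/p)$. This proves Theorem \ref{defect}.

\subsection{Using the zero-free half-plane}
Here is the result on $L$-functions that we need.

\begin{theorem}[\cite{OAI}]\label{qrh}
Dirichlet $L$-functions, and Hecke $L$-functions of finite order characters of $\Q(\sqrt{-3})$, have no zeros in the half-plane $\mathrm{Re}\,s>7/8$.
\end{theorem}

Fix a non-zero smooth function $W$ with support in $(1/2,1)$ and $0\le W\le1$. Let $\psi$ be a primitive finite order Hecke character of $\Q$ or $\Q(\sqrt{-3})$, of conductor $\mathfrak f$. Its $L$-function has $O(\log(N\mathfrak f(|t|+2)))$ non-trivial zeros with imaginary part in $[t,t+1]$. So the explicit formula \cite[Chapter 5]{IK} and Theorem \ref{qrh} give, for $x\ge2$,
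\begin{equation}\label{pnt}
\sum_{\mathfrak l}\psi(\mathfrak l)\,W\!\left(\frac{N\mathfrak l}{x}\right)\log N\mathfrak l=\delta_\psi\,x\int W+O\bigl(x^{7/8}\log(2N\mathfrak f)\bigr).
\end{equation}
Here $\delta_\psi$ is $1$ if $\psi$ is trivial and $0$ otherwise, and $\mathfrak l$ runs over the primes of degree one. The other prime powers contribute $O(\sqrt x)$.

\begin{proposition}\label{many}
There are absolute constants $c_1,c_2>0$ such that, if Weber's relations \eqref{weber} fail and $c_1\lambda^8\le x<p^2/4$, then
$$
\sum_{\substack{x/2<\ell\le x\\ \ell\ \mathrm{split\ in}\ K}}\log\ell\ \ge\ c_2x-O(H).
$$
\end{proposition}

\begin{proof}
Suppose first that $j_0$ is not a cube. With $k=\Q(\sqrt{-3})$, the extension $k(j_0^{1/3})/k$ is cyclic of degree $3$. Let $\psi$ be one of its non-trivial characters. It is ramified only above $3$ and $S$. The ramification is tame outside $3$, and the exponent of the conductor at $3$ is bounded. So $\log(2N\mathfrak f)\ll\lambda$ by Theorem \ref{defect}. We apply \eqref{pnt} to the three terms of $2-\psi-\bar\psi$ and use \eqref{bad}. If $c_1$ is large, the good primes $\ell\in(x/2,x]$ such that
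$$
\ell\equiv1\pmod3\quad\text{and}\quad j_0\text{ is not a cube modulo }\ell
$$
satisfy $\sum\log\ell\ge c_2x-O(H)$.

Each of these primes splits in $K$. Otherwise $a_\ell=0$ by Lemma \ref{local}(iii). The square of Frobenius then acts on $E[3]$ as $-\ell=-1$, so Frobenius has order $4$ on $\Q(E[3])$. But this field contains $k(\Delta^{1/3})$, see \cite[Section 5.3]{Se72}. By \eqref{disc} the latter is $k(j_0^{1/3})$, on which Frobenius has order $3$. This is a contradiction.

Suppose next that neither $m=d_K(j_0-1728)$ nor $-m$ is a square. Write $\chi_a$ for the Dirichlet character of $\Q(\sqrt a)$. Then $\chi_{-1}$, $\chi_m$ and $\chi_{-m}$ are non-trivial, and by Theorem \ref{defect} the logarithms of their conductors are $O(\lambda)$. We apply \eqref{pnt} to the four terms of $(1+\chi_{-1})(1-\chi_m)$. The good primes $\ell\in(x/2,x]$ such that
$$
\ell\equiv1\pmod4\quad\text{and}\quad m\text{ is not a square modulo }\ell
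$$
again satisfy $\sum\log\ell\ge c_2x-O(H)$.

Each of these also splits in $K$. Otherwise $d_K$ is a non-square modulo $\ell$, and $\#\tilde E(\F_\ell)=\ell+1\equiv2\pmod4$. So $\tilde E(\F_\ell)$ has exactly one point of order $2$, and $\Delta$ is a non-square modulo $\ell$. By \eqref{disc} so is $j_0-1728$. Then $m$ is a square modulo $\ell$, a contradiction.
\end{proof}

\subsection{Final results}\label{final}
Let $\eta>0$ be a small absolute constant, and let $p$ be large in terms of $\eta$. Suppose that Weber's relations fail and that $\h(j_0)\le\eta p^{6/5}$. Take $x=p^{8/5}$. Then
$$
H\le2\eta\,p^{6/5},\qquad\lambda\le2\eta\,p^{1/5}=2\eta\,x^{1/8},
$$
so Proposition \ref{many} applies if $\eta$ is small enough. Together with Theorem \ref{split} it gives
$$
p^{8/5}=x\ll H\left(1+\frac{x^{3/2}}{p^2}\right)\ll\eta\,p^{6/5}\cdot p^{2/5}=\eta\,p^{8/5}.
$$
The implied constant does not depend on $\eta$, so this is impossible for small $\eta$. This proves Theorem \ref{main1}.

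Now let $E$ be as in Theorem \ref{main2}, and let $p$ be a large prime at which its representation is not surjective. By \cite{Se81,Ma78,BPR13}, for $p>37$ the image lies in the normalizer of a non-split Cartan subgroup. So $E$ defines a non-CM rational point of $X_{\ns}^{+}(p)$. If this point satisfied Weber's relations, then $j(E)$ would be a cube. Its denominator would also be a square, since by Lemma \ref{local}(ii) it is prime to $d_K$. This is excluded by hypothesis, so Theorem \ref{main2} follows from Theorem \ref{main1}.

If $7/8$ is replaced by any $\theta\in[3/4,1)$ in Theorem \ref{qrh}, the same computation with $x=p^{2/(3-2\theta)}$ gives Theorem \ref{main1} with the exponent $(5-4\theta)/(3-2\theta)$. This is always larger than $1$.

\section{The case $D=P$}\label{specialcase}

It remains to prove Proposition \ref{self}. Since $j_0\ne0,1728$, the map $j$ is unramified at $P$. So
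$$
j^*(j_0)=P+D_0,
$$
where $D_0$ is effective of degree $\mu-1$ and does not contain $P$. The divisor $j^*(j_0)-\mu\xi$ is principal, and $\h_\nu$ is bounded below. So Lemma \ref{formula} gives
$$
\langle P,P\rangle=-\langle P,D_0\rangle\le[P,D_0]+O(1).
$$
We bound the finite and the infinite parts of $[P,D_0]$ separately.

\begin{lemma}\label{finite}
We have $I(P,D_0)\ll H$.
\end{lemma}

\begin{proof}
Let $\mathfrak l$ be a prime of $L$, with normalized valuation $v$. Let $B$ be the local ring of $\XX$ at the point of $\bar P$ above $\mathfrak l$. Put
$$
(z,\partial')=\begin{cases}(j-j_0,\ \partial)&\text{if }v(j_0)\ge0,\\ (j^{-1}-j_0^{-1},\ j^{-1}\partial)&\text{if }v(j_0)<0.\end{cases}
$$
Then $z\in B$ is a local equation of $\bar P+\bar D_0$, and $\partial'B\subset B$ by Lemma \ref{model}(ii). The value $(\partial'z)(P)$ is $pj_0(j_0-1728)$ in the first case and $-p(j_0-1728)/j_0^2$ in the second.

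Choose $m\ge1$ such that $m\bar P$ has a local equation $f\in B$, taking $m=1$ if $\mathfrak l\nmid p$. Then $z^m=ff_1$, where $f_1\in B$ is a local equation of $m\bar D_0$. So $f_1(P)\ne0$ and $(\bar P\cdot\bar D_0)_{\mathfrak l}=v(f_1(P))/m$. Differentiating $f=z^m/f_1$ a total of $m$ times and evaluating at $P$, where $z$ vanishes, we find
$$
(\partial'^{\,m}f)(P)=\frac{m!\,(\partial'z)(P)^m}{f_1(P)}.
$$
The left side is integral at $\mathfrak l$. Therefore
$$
(\bar P\cdot\bar D_0)_{\mathfrak l}\le v\bigl((\partial'z)(P)\bigr)+\frac{v(m!)}{m}.
$$
The last term is zero for $\mathfrak l\nmid p$, and is at most $1/(p-1)$ for $\mathfrak l\mid p$. Summing over $\mathfrak l$ gives $I(P,D_0)\ll\h(j_0)+\log p$.
\end{proof}

\begin{lemma}\label{infinite}
For every embedding of $L$ in $\C$ we have $g(P,D_0)\le O(H)$.
\end{lemma}

\begin{proof}
Put $r=\frac12\min\{1,|j_0|,|j_0-1728|\}$, so that $\log(1/r)\ll H$. The closed disc $|z-j_0|\le r$ lifts to a disc in $X(\C)$ around $P$. On it the function
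$$
R\longmapsto g(R,P)+\log|j(R)-j_0|-\mu^{-1}u(j(R))
$$
is harmonic, and $u(j(R))$ varies by $O(1)$. By Lemma \ref{green} and the minimum principle,
$$
\lim_{R\to P}\bigl(g(R,P)+\log|j(R)-j_0|\bigr)\ge\log r-O(1).
$$
By \eqref{trace} we have $g(R,D_0)=g_1(j(R),j_0)-g(R,P)$. Letting $R$ tend to $P$, we obtain
$$
g(P,D_0)\le2u(j_0)-c_0+\log(1/r)+O(1)\le O(H).\qedhere
$$
\end{proof}

Lemmas \ref{finite} and \ref{infinite} show that $[P,D_0]\le O(H)$, which proves Proposition \ref{self}.

\end{document}
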